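\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Coh}{\mathbb{C}}
\newcommand{\AM}{\operatorname{AM}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\LOC}{\mathrm{LOC}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\emb}{\hookrightarrow}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Amoeba algebras, summable sets and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the amoeba algebras of the real line and of the unit interval, with fixed or variable measure, are all isomorphic, and that the same holds in every infinite Maharam type. In particular, amoeba forcing is equivalent to its square. It also follows that the amoeba algebra of a probability algebra contains a regularly embedded copy of the amoeba algebra of each closed subalgebra. These results answer questions of Truss and Fremlin. In contrast, we show that no amoeba extension is a localization extension, although each of the two algebras embeds regularly in the other.
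\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Truss \cite{tr:88} compared the various partial orders that go under the name of amoeba forcing, and Fremlin \cite[\S528]{fr:5} continued the comparison for general measure algebras. The original order, due to Martin and Solovay \cite{ms:70}, consists of the open sets of reals of measure less than a fixed number. It and its relatives are used interchangeably to make the union of the ground model null sets null. The problem is whether they really are the same forcing.

\begin{defn}[see Fremlin \cite{fr:5}]
Let $(\A,\mu)$ be a measure algebra and let $0<\gamma\le\mu(1)$. The \emph{amoeba algebra} $\AM(\A,\gamma)$ is the Boolean completion of
\[
P(\A,\gamma)=\{a\in\A:\mu(a)<\gamma\},
\]
where larger elements are stronger conditions. The \emph{variable-measure amoeba algebra} $\AM^*(\A)$ is the completion of $\{(a,\alpha):\mu(a)<\alpha\le\mu(1)\}$, where $(b,\beta)$ is stronger than $(a,\alpha)$ if $b\supseteq a$ and $\beta\le\alpha$.
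\end{defn}

For Lebesgue measure, outer regularity shows that the versions using open sets have the same completions.

\begin{defn}
Let $h\in\omega^\omega$ tend to infinity. The \emph{localization forcing} $\LOC_h$ consists of the functions $p\colon\omega\to[\omega]^{<\omega}$ such that $|p(n)|\le h(n)$ for all $n$ and the \emph{width} $\sup_n|p(n)|$ is finite. Pointwise larger functions are stronger. The \emph{localization algebra} is the completion of $\LOC_h$ for $h(n)=2^n$.
\end{defn}

The basic result relating these algebras concerns embeddings.

\begin{thm}[Truss \cite{tr:88}; see {\cite[\S528]{fr:5}}]
\label{thm:truss}
Each of the following embeds regularly in the others: the fixed-measure and variable-measure amoeba algebras of $\mathbb R$ and of $[0,1]$ (with $\gamma<1$ in the case of $[0,1]$), and the localization algebra.
\end{thm}

This leaves the following questions.
\begin{enumerate}
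\item[(1)] Is the amoeba algebra of $\mathbb R$ with $\gamma=1$ isomorphic to the amoeba algebra of $[0,1]$ with $\gamma=1/2$?
\item[(2)] Is fixed-measure amoeba forcing equivalent to its square?
\item[(3)] If $\C$ is a closed subalgebra of a probability algebra $\A$ and $0<\gamma<1$, does $\AM(\C,\gamma)$ embed regularly in $\AM(\A,\gamma)$?
\item[(4)] Is the localization algebra isomorphic to an amoeba algebra of Lebesgue measure?
\end{enumerate}
Questions (1) and (3) are the two parts of Fremlin's Problem 528Z \cite{fr:5}. Question (2) is raised in \cite{tr:88}; Truss \cite{tr:77} had introduced the variable-measure order to obtain a version that is equivalent to its square. Question (4) asks whether the remaining embeddings in Theorem \ref{thm:truss} can be replaced by isomorphisms. We know of no earlier solution to any of the four.\footnote{The account of \cite{tr:77}, \cite{tr:88} and \cite[\S528]{fr:5} is given from memory. None of our proofs uses a result from these sources.}

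Mutual embeddability does not settle such questions, even for very simple ccc forcings.

\begin{thm}[Palumbo \cite{pa:13}]
Hechler forcing and tree Hechler forcing each add a generic for the other, but they are not forcing equivalent.
\end{thm}

We show that the answers to (1), (2) and (3) are positive and that the answer to (4) is negative. In Section \ref{sec:summable}, we define for each infinite cardinal $\kappa$ an algebra $\W_\kappa$ that adds a generic set of finite total weight, and we give a criterion for a forcing to have completion $\W_\kappa$. The criterion works by splitting off a Cohen real and then absorbing it, as does the proof by Neeman and Palumbo \cite{pa:13} that two forms of Hechler forcing are equivalent.

Section \ref{sec:independent} contains the main construction. One can represent a summable set by a union of independent events, and recover a summable set from the events that a set of small measure covers. This technique goes back to Bartoszy\'nski \cite{ba:84}; we use it in the weighted form found in Kjos-Hanssen, Miller and Solomon \cite[Section 2]{kms:12}. In those arguments it is enough to recover a summable superset. For an isomorphism we must recover the set exactly, and the representing unions must also be large enough to cover all sets of small measure. We enlarge the independent events so that both requirements are met. In Section \ref{sec:iso}, we conclude that
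\[
\AM(\A,\gamma)\cong\AM^*(\A)\cong\W_\kappa\qquad(0<\gamma<\mu(1))
\]
whenever $\A$ is $\sigma$-finite and homogeneous of Maharam type $\kappa$. This answers (1) and (2). In Section \ref{sec:closed}, we describe the amoeba algebras of arbitrary probability algebras and answer (3). In Section \ref{sec:loc}, we answer (4) by comparing the dominating reals in the two extensions.

We write $p\le q$ when $p$ is the stronger condition, $\RO(P)$ for the completion of $P$, and $\Coh=\omega^{<\omega}$ for Cohen forcing. For complete Boolean algebras, $B\res b$ is the relative algebra below $b$, and $B\emb B'$ means that there is a regular embedding, that is, an injective homomorphism preserving all suprema. In a measure algebra we use set notation for the Boolean operations, $\A_e$ is the principal ideal below $e$, and $\A^f$ is the ring of elements of finite measure with the metric $\mu(a\mathbin\triangle b)$. For infinite $\kappa$, the measure algebra of $2^\kappa$ is $\B_\kappa$; it has metric density $\kappa$. An element $e$ is \emph{homogeneous of type $\kappa$} if $0<\mu(e)<\infty$ and $\A_e$, normalized, is isomorphic to $\B_\kappa$. This property passes to nonzero elements below $e$. We call $\A$ homogeneous of type $\kappa$ if all its nonzero elements of finite measure are. For these facts and Maharam's theorem, see \cite[Chapter 33]{fr:3}.

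\section{Summable Sets}
\label{sec:summable}

Fix an infinite cardinal $\kappa$. Let $T=T_\kappa=\kappa\times(\mathbb Q\cap(0,1))$. The \emph{weight} $w(t)$ of $t\in T$ is its second coordinate, and $w(f)=\sum_{t\in f}w(t)$ for $f\subseteq T$. A set of finite weight has only finitely many members of each weight, so it is countable.

\begin{defn}
$W_\kappa$ is the set of pairs $(f,\delta)$ with $f\subseteq T$ and $w(f)<\delta\le1$, where $(f',\delta')\le(f,\delta)$ if $f'\supseteq f$ and $\delta'\le\delta$. The \emph{slack} of $(f,\delta)$ is $\delta-w(f)$. We put $\W_\kappa=\RO(W_\kappa)$.
\end{defn}

\begin{lem}
\label{lem:basic}
The following hold.
\begin{enumerate}
\item $W_\kappa$ is a union of $\kappa$ sets of pairwise compatible conditions. In particular, it is $\kappa^+$-cc.
\item $W_\kappa$ forces that $\kappa$ is countable.
\item The conditions with rational slack are dense, and the part of $W_\kappa$ below any of them is isomorphic to $W_\kappa$.
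\end{enumerate}
\end{lem}

\begin{proof}
For (1), assign to $(f,\delta)$ a finite $f_0\subseteq f$ and a rational $\rho\le\delta$ with $w(f_0)+2w(f\setminus f_0)<\rho$. Conditions with the same $(f_0,\rho)$ are compatible.

For (2), the union of the first coordinates of the conditions in a generic filter has weight at most $1$, so it is countable in the extension. By density, it projects onto $\kappa$.

For (3), density is clear. If $(f,\delta)$ has rational slack $s$, its extensions are the pairs $(f\cup k,w(f)+\epsilon)$ with $k\subseteq T\setminus f$ and $w(k)<\epsilon\le s$. The set $T\setminus f$ has $\kappa$ members of each rational weight in $(0,s)$, so dividing the weights by $s$ gives the isomorphism.
\end{proof}

\begin{lem}
\label{lem:local}
Let $B$ be a $\kappa^+$-cc complete Boolean algebra in which the elements $b$ with $B\res b\cong\W_\kappa$ are dense. Then $B\cong\W_\kappa$. In particular, $\W_\kappa\res b\cong\W_\kappa$ for every nonzero $b$.
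\end{lem}

\begin{proof}
The conditions $(\{t\},1)$ with $w(t)=2/3$ form an antichain of size $\kappa$. Extend it to a maximal antichain of conditions with rational slack. By Lemma \ref{lem:basic}, $\W_\kappa$ is isomorphic to its direct power $(\W_\kappa)^\kappa$. Similarly, $B\cong(\W_\kappa)^\lambda$ for some $1\le\lambda\le\kappa$. Hence $B\cong(\W_\kappa)^{\kappa\cdot\lambda}\cong\W_\kappa$. The last assertion is the case $B=\W_\kappa\res b$.
\end{proof}

We will use the following standard fact.

\begin{thm}[see Jech {\cite[p.~267]{je:78}} or Kurili\'c {\cite[Fact 2.6]{ku:14}}]
\label{thm:same}
If $B$ and $B'$ are complete Boolean algebras and some $B$-generic extension of $V$ is also a $B'$-generic extension of $V$, then $B\res b\cong B'\res b'$ for some nonzero $b$ and $b'$.
\end{thm}

\begin{defn}
An order-preserving map $\pi\colon P\to W_\kappa$ is \emph{good} if there is a set $\Sigma\subseteq P$ of size at most $\kappa$ such that the following hold for every $p\in P$.
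\begin{enumerate}
\item[(A)] There is a $q\in W_\kappa$ such that for every $q'\le q$, some $p'\le p$ has $\pi(p')\le q'$.
\item[(B)] There are $\sigma\in\Sigma$ and $q\in W_\kappa$ such that $\{r\le\sigma:\pi(r)\le q\}$ is nonempty and all its members extend $p$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:quotient}
Let $\pi\colon P\to W_\kappa$ be good and let $G$ be $P$-generic. Then $\pi[G]$ generates a $W_\kappa$-generic filter $H$, and $V[G]$ is either $V[H]$ or a Cohen extension of $V[H]$.
\end{lem}

\begin{proof}
The set $\pi[G]$ is directed. By (A), the preimage of a dense open subset of $W_\kappa$ is dense in $P$. So $H$ is generic.

Let $B=\RO(P)$ and let $b_q=\sup\{r:\pi(r)\le q\}$, the Boolean value of $q\in\dot H$. Let $B_0$ be the complete subalgebra generated by the $b_q$, and let $G_0$ be the generic ultrafilter that $G$ induces on $B_0$. Then $V[G_0]=V[H]$, and $V[G]$ is a generic extension of this model by the quotient $B/G_0$. Since $\sigma\wedge b_q=\sup\{r\le\sigma:\pi(r)\le q\}$, condition (B) says that the nonzero elements $\sigma\wedge b_q$ are dense in $B$.

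For $x\in B$, let $\bar x$ be the least element of $B_0$ above $x$. The class of $x$ in $B/G_0$ is nonzero exactly when $\bar x\in G_0$. Suppose this is the case. The map $x\mapsto\bar x$ preserves suprema, so by genericity some $\sigma\wedge b_q\le x$ has nonzero class. Then $b_q\in G_0$, and therefore the class of $\sigma$ is nonzero and lies below that of $x$. Thus the nonzero classes of members of $\Sigma$ are dense in $B/G_0$. By Lemma \ref{lem:basic}(2), they form a countable set in $V[H]$. An extension by a countable forcing is trivial or Cohen.
\end{proof}

\begin{lem}
\label{lem:absorb}
$\RO(W_\kappa\times\Coh)\cong\W_\kappa$.
\end{lem}

\begin{proof}
Define $P$ like $W_\kappa$, but from $T\times2$ with the weights $w(t,i)=w(t)$. Clearly $P\cong W_\kappa$. For $f\subseteq T\times2$, let $f^*=\{t:(t,0),(t,1)\in f\}$, and put
\[
\pi(f,\delta)=(f^*,\,w(f^*)+\delta-w(f)).
\]
If $f\subseteq g$, then $w(g^*)-w(f^*)\le w(g)-w(f)$. So $\pi$ is an order-preserving map into $W_\kappa$. We show that it is good, with $\Sigma$ the set of conditions having finite first coordinate and rational second coordinate. Fix $p=(f,\delta)$, with slack $s$.

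For (A), take $q=(f^*,w(f^*)+s/2)$. If $(k,\epsilon)\le q$, then $g=f\cup(k\times2)$ satisfies $g^*=k$ and $w(g)<\delta$. For $\delta'>w(g)$ close enough to $w(g)$, we have $(g,\delta')\le p$ and $\pi(g,\delta')\le(k,\epsilon)$.

For (B), take $\sigma=(f_0,\rho)$ as in the proof of Lemma \ref{lem:basic}(1). Let $k$ be the projection of $f\setminus f_0$ to $T$, and let $q=(k,1)$. The condition $(f_0\cup(k\times2),\rho)$ belongs to $\{r\le\sigma:\pi(r)\le q\}$, and every member of this set extends $p$.

Next, we claim that $V[G]\ne V[H]$. Otherwise, some $p=(f,\delta)$ forces that $\dot G$ is the value at $\dot H$ of a fixed $W_\kappa$-name. Choose $t$ with $(t,0),(t,1)\notin f$ and $w(t)<\delta-w(f)$, and choose $\delta'\le\delta$ with $w(f)+w(t)<\delta'\le w(f)+2w(t)$. The conditions $r_i=(f\cup\{(t,i)\},\delta')$, $i<2$, are incompatible. Exchanging $(t,0)$ and $(t,1)$ is an automorphism of $P$ that fixes $p$, does not affect $\pi$, and exchanges $r_0$ and $r_1$. It takes a generic filter containing $r_0$ to a different generic filter that contains $p$ and has the same $H$, a contradiction.

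By Lemma \ref{lem:quotient}, a $W_\kappa$-extension is therefore a $(W_\kappa\times\Coh)$-extension. By Theorem \ref{thm:same}, some nonzero relative algebra of $\RO(W_\kappa\times\Coh)$ is isomorphic to a relative algebra of $\W_\kappa$. By Lemma \ref{lem:basic}(3), we may shrink the former to a copy of $\RO(W_\kappa\times\Coh)$ itself. Now apply the last assertion of Lemma \ref{lem:local}.
\end{proof}

\begin{thm}
\label{thm:criterion}
If $P$ is $\kappa^+$-cc and there is a good map from $P$ to $W_\kappa$, then $\RO(P)\cong\W_\kappa$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:quotient} and \ref{lem:absorb}, every $P$-extension is a $W_\kappa$-extension. Applying Theorem \ref{thm:same} below an arbitrary condition, we find densely many $b$ such that $\RO(P)\res b$ is isomorphic to a relative algebra of $\W_\kappa$. The result follows from Lemma \ref{lem:local}.
\end{proof}

\begin{cor}
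\label{cor:product}
If $\omega\le\kappa\le\lambda$, then $\RO(W_\kappa\times W_\lambda)\cong\W_\lambda$.
\end{cor}

\begin{proof}
The product is $\lambda^+$-cc by Lemma \ref{lem:basic}(1). By Lemma \ref{lem:basic}(3), we may work below $(\emptyset,1/2)$ in each factor. Identify the disjoint union of $T_\kappa$ and $T_\lambda$ with $T_\lambda$, preserving weights, and send $p=((f_1,\delta_1),(f_2,\delta_2))$ to $(f_1\cup f_2,\delta_1+\delta_2)$.

Condition (A) holds with $q=(f_1\cup f_2,w(f_1\cup f_2)+s)$, where $s$ is the smaller of the two slacks. Indeed, if $(k_1\cup k_2,\epsilon)\le q$, then $w(k_i)<\delta_i$, and we can choose $\delta_i'\in(w(k_i),\delta_i]$ with $\delta_1'+\delta_2'\le\epsilon$. Condition (B) holds with $q=(f_1\cup f_2,1)$ and $\sigma=((\emptyset,\rho_1),(\emptyset,\rho_2))$, where $\rho_i\in(w(f_i),\delta_i]$ is rational.
\end{proof}

\section{Independent Events and Exact Coding}
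\label{sec:independent}

Throughout this section, $(\A,\mu)$ is a measure algebra such that $\A^f$ has density at most $\kappa$, and $e\in\A$ is homogeneous of type $\kappa$ with $\mu(e)=1$. Fix a dense subring $D$ of $\A^f$ of size at most $\kappa$. Since $\A_e$ is isomorphic to the measure algebra of $[0,1]^T$, it contains independent elements $e_t$, $t\in T$, with $\mu(e_t)=w(t)$. For $a\in\A$ and $\theta>0$, let
\[
N_\theta(a)=\{t\in T:\mu(a\cap e_t)\ge\theta w(t)\},\qquad N(a)=N_{1/2}(a).
\]

\begin{lem}
\label{lem:bessel}
If $\mu(a)\le\theta/2$, then $w(N_\theta(a))\le4\mu(a)/\theta^2$. In particular, $w(N(a))\le16\mu(a)$ if $\mu(a)\le1/4$.
\end{lem}

\begin{proof}
The functions $\varphi_t=1_{e_t}-w(t)1_e$ are orthogonal in $L^2$, and $0<\|\varphi_t\|^2\le w(t)$. For $t\in N_\theta(a)$, we have
\[
\langle1_a,\varphi_t\rangle=\mu(a\cap e_t)-w(t)\mu(a\cap e)\ge\theta w(t)/2.
\]
By Bessel's inequality, $\sum_{t\in N_\theta(a)}\theta^2w(t)/4\le\mu(a)$.
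\end{proof}

Unions of the $e_t$ need not cover a given small element economically. We remedy this by attaching to each $e_t$ a piece that is thin inside every $e_u$.

\begin{lem}
\label{lem:family}
There are $v_t\in\A$, $t\in T$, with the following properties, where $v(f)=\sup_{t\in f}v_t$ for countable $f\subseteq T$.
\begin{enumerate}
\item $e_t\subseteq v_t$ and $\mu(v_t)\le2w(t)$.
\item $\mu(v_t\cap e_u)\le2w(t)w(u)$ whenever $t\ne u$.
\item For every $\epsilon>0$ there is an $\eta>0$ such that whenever $\mu(a)<\eta$, we have $a\subseteq v(f)$ for some $f$ with $w(f)<\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge1$, let $D_n=\{d\in D:\mu(d)\le2^{-3n-2}\}$. By Lemma \ref{lem:bessel}, $w(N_{2^{-n}}(d))\le2^{-n}$ for $d\in D_n$. Choose distinct indices $t(n,d)\in T$ of weight $2^{-n}$, for $n\ge1$ and $d\in D_n$, and set
\[
r_{t(n,d)}=d\setminus\sup\{e_u:u\in N_{2^{-n}}(d)\}.
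\]
For all other $t$, set $r_t=0$. Then $\mu(r_t)\le w(t)$ and $\mu(r_t\cap e_u)\le w(t)w(u)$ for all $t$ and $u$. So the elements $v_t=e_t\cup r_t$ satisfy (1) and (2). Moreover, each $d\in D_n$ is contained in $v(f)$ for the set $f=\{t(n,d)\}\cup N_{2^{-n}}(d)$, which has weight at most $2^{1-n}$.

For (3), choose $l\ge1$ with $2^{2-l}<\epsilon$ and let $\eta=2^{-3l-3}$. Suppose that $\mu(a)<\eta$. For $n\ge l$, choose $c_n\in D$ with $\mu(a\mathbin\triangle c_n)<2^{-3n-6}$. Put $d_l=c_l$ and $d_{n+1}=c_{n+1}\setminus c_n$. Then $d_n\in D_n$ for all $n\ge l$, and $a\subseteq\sup_nc_n=\sup_nd_n$. Hence $a\subseteq v(f)$ for a set $f$ of weight at most $\sum_{n\ge l}2^{1-n}<\epsilon$.
\end{proof}

Fix such a family. The set \emph{coded} by $a$ is
\[
\Psi(a)=\{t\in T:v_t\subseteq a\}.
\]
Note that $\Psi$ is monotone and $\Psi(a)\subseteq N(a)$. The next three lemmas say that small changes to $a$ add little to $\Psi(a)$, that measure can be added without changing $\Psi(a)$, and that after a preparatory step any small addition to $\Psi(a)$ can be made exactly.

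\begin{lem}
\label{lem:continuous}
Let $\mu(a)\le1/4$ and $\epsilon>0$. There is an $\eta>0$ such that $w(\Psi(b)\setminus\Psi(a))<\epsilon$ whenever $b\supseteq a$ and $\mu(b\setminus a)<\eta$.
\end{lem}

\begin{proof}
Choose a finite $F\subseteq N(a)$ with $w(N(a)\setminus F)<\epsilon/2$. Let $\eta>0$ be smaller than $1/4$, than $\epsilon/32$, and than $\mu(v_t\setminus a)$ for every $t\in F\setminus\Psi(a)$. Let $b$ be as in the statement and let $t\in\Psi(b)\setminus\Psi(a)$. Then $t\notin F$. If $t\notin N(a)$, then $b\setminus a$ covers more than half of $e_t$. Thus
\[
\Psi(b)\setminus\Psi(a)\subseteq(N(a)\setminus F)\cup N(b\setminus a),
\]
and this set has weight less than $\epsilon$ by Lemma \ref{lem:bessel}.
\end{proof}

\begin{lem}
\label{lem:fill}
If $\mu(a)<\alpha\le1/32$, there is a $b\supseteq a$ with $b\setminus a\subseteq e$, $\mu(b)=\alpha$ and $\Psi(b)=\Psi(a)$.
\end{lem}

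\begin{proof}
Since $N(a)$ is countable and $\A_e$ is atomless, there is a $y\subseteq e$ with $\mu(y)<1/32$ that meets each nonzero element of the form $(v_t\cap e)\setminus a$ with $t\in N(a)$. Fix $u\in T$ of weight $1/4$. Choose $z\subseteq e_u\setminus(a\cup y)$ with $\mu(z)=\alpha-\mu(a)$, and let $b=a\cup z$.

Suppose that $t\notin\Psi(a)$. If $t\in N(a)$, then $v_t\setminus a$ either meets $y$ or is not contained in $e$, so it is not contained in $z$. If $t\notin N(a)$ and $t\ne u$, then $\mu(b\cap e_t)\le w(t)/2+w(t)/4<w(t)$ by independence. If $t=u$, then $\mu(v_t)>\mu(b)$. In each case, $t\notin\Psi(b)$.
\end{proof}

\begin{lem}
\label{lem:exact}
If $\mu(a)<\alpha\le1/32$, there are $a_1\supseteq a$ with $\mu(a_1)<\alpha$ and $0<\eta\le1/64$ such that for every $f\supseteq\Psi(a_1)$ with $w(f\setminus\Psi(a_1))<\eta$,
\[
\mu(a_1\cup v(f))<\alpha\quad\text{and}\quad\Psi(a_1\cup v(f))=f.
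\]
\end{lem}

\begin{proof}
Choose a finite $F\subseteq N(a)$ such that $s=w(N(a)\setminus F)$ satisfies $2s<\alpha-\mu(a)$. Let $a_1=a\cup v(N(a)\setminus F)$ and $f_1=\Psi(a_1)$. Then $\mu(a_1)<\alpha$ and $N(a)\setminus F\subseteq f_1$. Choose $\eta>0$ such that $2\eta\le\alpha-\mu(a_1)$ and $2\eta\le\mu(v_t\setminus a_1)$ for all $t\in F\setminus f_1$. Note that $s,\eta\le1/64$.

Let $f$ be as in the statement and let $a_2=a_1\cup v(f)=a_1\cup v(f\setminus f_1)$. Then $\mu(a_2\setminus a_1)<2\eta$, so $\mu(a_2)<\alpha$. Clearly $f\subseteq\Psi(a_2)$. Suppose that $u\notin f$. If $u\in F$, then $v_u\not\subseteq a_2$ by the choice of $\eta$. Otherwise $u\notin N(a)$, and Lemma \ref{lem:family}(2) gives
\[
\mu(a_2\cap e_u)\le(1/2+2s+2\eta)\,w(u)<w(u).
\]
In both cases, $u\notin\Psi(a_2)$.
\end{proof}

\section{The Isomorphism Theorem}
\label{sec:iso}

We treat fixed and variable measure together, writing a condition $a\in P(\A,\gamma)$ as $(a,\gamma)$.

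First, note that both amoeba orders are $\kappa^+$-cc if $\A^f$ has a dense subset $D$ of size at most $\kappa$. To see this, assign to $(a,\alpha)$ an element $d\in D$ and a rational $\rho\le\alpha$ with $\mu(d)+2\mu(a\setminus d)<\rho$. Conditions with the same $(d,\rho)$ are compatible.

\begin{prop}
\label{prop:small}
Let $\A$ and $e$ be as in Section \ref{sec:independent} and let $0<\gamma\le1/32$. Let $P$ be either $\{(a,\alpha):\mu(a)<\alpha\le\gamma\}$ or its suborder $\{(a,\gamma):\mu(a)<\gamma\}$. Then $\RO(P)\cong\W_\kappa$.
\end{prop}

\begin{proof}
Define $\pi(a,\alpha)=(\Psi(a),\delta(a,\alpha))$, where
\[
\delta(a,\alpha)=\sup\{w(\Psi(c)):c\supseteq a\text{ and }\mu(c)<\alpha\}.
\]
By Lemma \ref{lem:bessel}, $\delta(a,\alpha)\le1/2$. Taking $c=a\cup v_t$ for some $t\notin\Psi(a)$ of small weight, we see that $\delta(a,\alpha)>w(\Psi(a))$. So $\pi$ maps $P$ into $W_\kappa$, and it clearly preserves order. Let $\Sigma$ be the set of $(d,\rho)\in P$ such that $d\in D$ and $\rho\in\mathbb Q\cup\{\gamma\}$. By Theorem \ref{thm:criterion}, it suffices to verify (A) and (B). Fix $p=(a,\alpha)$.

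For (A), take $a_1$ and $\eta$ from Lemma \ref{lem:exact} and let $q=(\Psi(a_1),w(\Psi(a_1))+\eta)$. Suppose that $(f,\epsilon)\le q$. Then $a_2=a_1\cup v(f)$ satisfies $\mu(a_2)<\alpha$ and $\Psi(a_2)=f$. By Lemma \ref{lem:fill}, there is a $b\supseteq a_2$ with $b\setminus a_2\subseteq e$, $\mu(b)=\alpha$ and $\Psi(b)=f$. By Lemma \ref{lem:continuous}, there is an $\eta'>0$ such that $w(\Psi(b\cup c))<\epsilon$ whenever $\mu(c\setminus b)<\eta'$. As $\A_e$ is atomless, we can choose $a'$ with
\[
a_2\subseteq a'\subseteq b\quad\text{and}\quad0<\mu(b\setminus a')<\eta'.
\]
Then $p'=(a',\alpha)$ extends $p$, and $\Psi(a')=f$. If $c\supseteq a'$ and $\mu(c)<\alpha$, then $\mu(c\setminus b)<\alpha-\mu(a')<\eta'$, so $w(\Psi(c))<\epsilon$. Therefore $\pi(p')\le(f,\epsilon)$.

For (B), choose a rational $\rho\in(\mu(a),\alpha]$ in the variable case, and let $\rho=\gamma$ in the fixed case. Put $\epsilon=(\rho-\mu(a))/4$. By Lemma \ref{lem:family}(3), there are $d\in D$ and $f\subseteq T$ such that
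\[
\mu(a\mathbin\triangle d)<\epsilon,\qquad w(f)<\epsilon,\qquad a\setminus d\subseteq v(f).
\]
Let $\sigma=(d,\rho)$ and $q=(f,1)$. Since $\mu(d\cup v(f))<\mu(a)+3\epsilon<\rho$, the pair $r=(d\cup v(f),\rho)$ is a condition with $r\le\sigma$ and $\pi(r)\le q$. If $(c,\beta)$ is any condition with these two properties, then $c\supseteq d\cup v(f)\supseteq a$ and $\beta\le\rho\le\alpha$, so $(c,\beta)\le p$.
\end{proof}

\begin{thm}
\label{thm:general}
Suppose that $\A^f$ has density at most $\kappa$, and that some $e\in\A$ is homogeneous of type $\kappa$ with $\mu(e)>\gamma>0$. Then $\AM(\A,\gamma)\cong\W_\kappa$.
\end{thm}

\begin{proof}
Let $m=\mu(e)-\gamma$. Every condition $a$ satisfies $\mu(e\setminus a)\ge m+\gamma-\mu(a)$. So any condition can be extended, by adding a part of $e$, to a condition $a$ with $\gamma-\mu(a)\le m/32$. The extensions of $a$ form a copy of $P(\A_{1\setminus a},\gamma-\mu(a))$. After dividing the measure by $\mu(e\setminus a)$, we can apply Proposition \ref{prop:small} to this order, with $e\setminus a$ in place of $e$. Thus $\AM(\A,\gamma)\res a\cong\W_\kappa$ for densely many $a$, and Lemma \ref{lem:local} applies.
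\end{proof}

\begin{thm}
\label{thm:main}
If $\A$ is $\sigma$-finite and homogeneous of type $\kappa$, and $0<\gamma<\mu(1)$, then
\[
\AM(\A,\gamma)\cong\AM^*(\A)\cong\W_\kappa.
\]
\end{thm}

\begin{proof}
By $\sigma$-finiteness, $\A^f$ has density $\kappa$ and has an element of measure greater than $\gamma$. So Theorem \ref{thm:general} applies to $\AM(\A,\gamma)$. Given a variable-measure condition $(a,\alpha)$, choose a nonzero $e\in\A^f$ disjoint from $a$, and decrease $\alpha$ so that $0<\alpha-\mu(a)\le\mu(e)/32$. After rescaling, the extensions of $(a,\alpha)$ form a copy of the first order in Proposition \ref{prop:small}, for the algebra $\A_{1\setminus a}$. Lemma \ref{lem:local} again completes the proof.
\end{proof}

The case $\kappa=\omega$ answers Questions (1) and (2).

\begin{cor}
\label{cor:lebesgue}
The amoeba algebras of $\mathbb R$ (for $0<\gamma<\infty$) and of $[0,1]$ (for $0<\gamma<1$), and the two variable-measure amoeba algebras, are all isomorphic to $\W_\omega$. If $P$ is any of the corresponding orders, then $\RO(P)$ is homogeneous and
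\[
\RO(P)\cong\RO(P\times P)\cong\RO(P\times\Coh).
\]
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemmas \ref{lem:local} and \ref{lem:absorb} and Corollary \ref{cor:product}.
\end{proof}

\section{Closed Subalgebras}
\label{sec:closed}

In this section, $\A$ is an arbitrary probability algebra and $0<\gamma<1$. By Maharam's theorem, the unit of $\A$ is partitioned into countably many \emph{pieces}: the atoms, and homogeneous elements of distinct infinite types, which we call \emph{components}. Let $z_\kappa=z_\kappa(\A)$ be the supremum of the components of type at least $\kappa$. In particular, $z_\omega$ is the atomless part of $\A$.

\begin{lem}
\label{lem:settled}
The conditions $a\in P(\A,\gamma)$ of the following kinds, where $\kappa$ ranges over the infinite cardinals, form a dense set.
\begin{enumerate}
\item[$(0)$] $z_\omega\subseteq a$ and $\AM(\A,\gamma)\res a$ is the two-element algebra.
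\item[$(1)_\kappa$] $z_{\kappa^+}\subseteq a$, $\mu(a\cup z_\kappa)=\mu(a\cup z_\omega)=\gamma$, the complement of $a\cup z_\omega$ is a finite union of atoms, and $\AM(\A,\gamma)\res a\cong\B_\kappa$.
\item[$(2)_\kappa$] $z_{\kappa^+}\subseteq a$, $\mu(a\cup z_\kappa)>\gamma$, and $\AM(\A,\gamma)\res a\cong\W_\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Any condition has an extension containing all but finitely many pieces. Choose such an extension $a$ for which the number of \emph{remaining} pieces, those not contained in $a$, is least. Then $\mu(a\cup x)\ge\gamma$ for every remaining piece $x$. If only atoms remain, then $a$ has no proper extension and is of kind $(0)$.

Otherwise, let $x$ be the remaining component of the largest type $\kappa$. If another component remains, add a small nonzero part of it to $a$; this makes $\mu(a\cup x)>\gamma$. Whenever $\mu(a\cup x)>\gamma$, Theorem \ref{thm:general}, applied to $\A_{1\setminus a}$, $x\setminus a$ and $\gamma-\mu(a)$, shows that $a$ is of kind $(2)_\kappa$.

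In the case left over, $x$ is the only remaining component and $\mu(a\cup x)=\gamma$. The extensions of $a$ are then exactly the elements $(a\cup x)\setminus y$ with $0\ne y\subseteq x\setminus a$. Their order is that of the nonzero elements of $\A_{x\setminus a}$, so $a$ is of kind $(1)_\kappa$.
\end{proof}

We call the conditions of these kinds \emph{settled}. The lemma shows that $\AM(\A,\gamma)$ is a direct product of two-element algebras, algebras $\B_\kappa$ and algebras $\W_\kappa$.

\begin{lem}
\label{lem:embed}
If $\omega\le\kappa\le\lambda$, then $\B_\kappa\emb\B_\lambda\emb\W_\lambda$ and $\W_\kappa\emb\W_\lambda$.
\end{lem}

\begin{proof}
The first embedding is standard, and the last follows from Corollary \ref{cor:product}. For the second, let $G$ be generic for $P(\B_\lambda,1/2)$, whose completion is $\W_\lambda$. In $V[G]$, extend $\{1\setminus a:a\in G\}$ to an ultrafilter $U$ on the ground model algebra $\B_\lambda$. For every partition of unity in $V$, some $a\in G$ contains all but finitely many of its members, so $U$ meets the partition. Hence the map sending $x$ to the Boolean value of $x\in\dot U$ is a complete homomorphism from $\B_\lambda$ to $\W_\lambda$. It is a regular embedding on the principal ideal complementary to its kernel, and this ideal is isomorphic to $\B_\lambda$.
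\end{proof}

\begin{thm}
\label{thm:closed}
If $\C$ is a closed subalgebra of a probability algebra $\A$ and $0<\gamma<1$, then $\AM(\C,\gamma)\emb\AM(\A,\gamma)$.
\end{thm}

\begin{proof}
First, $z_\kappa(\C)\subseteq z_\kappa(\A)$ for every $\kappa$. Indeed, suppose that $c$ is a component of $\C$ of type $\lambda$ and that $a\in\A$ is nonzero with $a\subseteq c$. The map $x\mapsto x\cap a$ is injective on a nonzero principal ideal of $\C_c$ and embeds it as a closed subalgebra of $\A_a$. So $a$ is neither an atom nor homogeneous of type less than $\lambda$.

For a condition $c$ of $\C$ and a condition $a$ of $\A$, write $c\preceq a$ if $\AM(\C,\gamma)\res c\emb\AM(\A,\gamma)\res a$. We prove two claims, using Lemma \ref{lem:embed} without further mention.

The first claim is that $c\preceq a$ whenever $c$ is settled in $\C$, $a$ is settled in $\A$, and $c\subseteq a$. This is trivial if $c$ is of kind $(0)$. If $c$ is of kind $(1)_\kappa$ or $(2)_\kappa$, then $\mu(a\cup z_\kappa(\A))\ge\gamma$, so $z_\kappa(\A)\not\subseteq a$. Therefore $a$ is of kind $(1)_\lambda$ or $(2)_\lambda$ with $\lambda\ge\kappa$. If $c$ is of kind $(2)_\kappa$, the inequality is strict, so $a$ is of kind $(2)_\lambda$. The claim follows.

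The second claim is that for every settled $a$, there is a condition $c$ with $c\preceq a$. Put $z=z_\omega(\C)$. If $\mu(z)<\gamma$, then a settled extension of $z$ in $\C$ is of kind $(0)$, and we are done. So assume that $\mu(z)\ge\gamma$. Then $a$ is of kind $(1)_\kappa$ or $(2)_\kappa$ for some $\kappa$, and $z_{\kappa^+}(\C)\subseteq a$ is a condition of $\C$. If $a$ is of kind $(2)_\kappa$, any settled extension of $z_{\kappa^+}(\C)$ in $\C$ will do. If $a$ is of kind $(1)_\kappa$, then comparing measures gives $z=a\cup z_\omega(\A)$. So $\mu(z)=\gamma$ and $\C$ has only finitely many atoms. Since $\mu(z_{\kappa^+}(\C))<\gamma$, there is an $x\subseteq z$ in $\C$ that is homogeneous in $\C$ of some type $\lambda\le\kappa$ and has smaller measure than every atom of $\C$. For $c=z\setminus x$, we have $\AM(\C,\gamma)\res c\cong\B_\lambda$, as in the proof of Lemma \ref{lem:settled}. Thus $c\preceq a$.

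Now let $\{c_i:i\in I\}$ be a maximal antichain of settled conditions of $\C$, and choose settled conditions $a_i\supseteq c_i$ of $\A$. The $a_i$ are pairwise incompatible, so they extend to a maximal antichain $\{a_j:j\in J\}$ of settled conditions, with $J\supseteq I$. For $j\in J\setminus I$, choose $c_j\preceq a_j$ by the second claim. For every $j\in J$, we now have a regular embedding $h_j\colon\AM(\C,\gamma)\res c_j\to\AM(\A,\gamma)\res a_j$. The map
\[
x\mapsto\sup_{j\in J}h_j(x\wedge c_j)
\]
is a complete homomorphism. It is injective because every nonzero $x$ meets some $c_i$ with $i\in I$.
\end{proof}

\section{Dominating Reals and Localization}
\label{sec:loc}

We write $x\le^*y$ if $x(n)\le y(n)$ for all but finitely many $n$. A function $y\in\omega^\omega$ in a generic extension is \emph{dominating} if $x\le^*y$ for all $x\in\omega^\omega\cap V$. Palumbo \cite[Section 4]{pa:13} showed that in a Hechler extension, any countably many dominating reals have a dominating lower bound in $\le^*$. We show that amoeba extensions have this property and that localization extensions do not. Both proofs use the following observation.

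\begin{lem}
\label{lem:condense}
Let $x\mapsto s_x$ be a map from $\omega^\omega$ into a second countable space. There is an $x_0$ such that for every neighborhood $O$ of $s_{x_0}$, the set $\{x:s_x\in O\}$ is cofinal in $(\omega^\omega,\le^*)$.
\end{lem}

\begin{proof}
Otherwise, $\omega^\omega$ is covered by the preimages of countably many basic open sets, none of which is cofinal. For each of these preimages, choose a function that is not below any of its members. A common upper bound of the chosen functions lies in none of the preimages.
\end{proof}

\begin{lem}
\label{lem:cheap}
Suppose that $p_0\in W_\omega$ forces $\dot y$ to be dominating. The conditions $(f,\delta)$ with the following property are dense below $p_0$: for all $x\in\omega^\omega$ and $\eta>0$, there are $k\subseteq T$ and $m\in\omega$ such that $w(k)<\eta$ and $(f\cup k,\delta)$ is a condition forcing $(\forall n\ge m)\ \dot y(n)\ge x(n)$.
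\end{lem}

\begin{proof}
Fix $p\le p_0$. For each $x$, choose $m_x$ and $(f_x,\delta_x)\le p$, with $\delta_x$ rational, forcing $(\forall n\ge m_x)\ \dot y(n)\ge x(n)$. The subsets of $T_\omega$ of finite weight form a separable space in the metric $w(f\mathbin\triangle g)$. Apply Lemma \ref{lem:condense} to $x\mapsto(f_x,\delta_x)$, with the discrete topology on the rationals, and let $(f,\delta)=(f_{x_0},\delta_{x_0})$.

Given $x$ and $\eta$, we may assume that $\eta<\delta-w(f)$. There is an $x'$ with $x\le^*x'$, $\delta_{x'}=\delta$ and $w(f_{x'}\mathbin\triangle f)<\eta$. Let $k=f_{x'}\setminus f$. Then $(f\cup k,\delta)$ is a condition extending $(f_{x'},\delta_{x'})$, and any large enough $m$ works.
\end{proof}

\begin{prop}
\label{prop:lower}
In a $W_\omega$-extension, every countable set of dominating reals has a dominating lower bound.
\end{prop}

\begin{proof}
Let $G$ be generic, and suppose that $p_0\in G$ forces each $\dot y_i$, $i\in\omega$, to be dominating. For each $i$, enumerate as $\{p_{i,j}:j\in\omega\}$ a maximal antichain below $p_0$ of conditions with the property in Lemma \ref{lem:cheap} for $\dot y_i$. In $V[G]$, choose $j(i)$ with $p_{i,j(i)}\in G$. Using a ground model pairing function, let $M(i)=y_0(\langle i,j(i)\rangle)$, and define
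\[
y(n)=\min\{y_i(n):i\le n\text{ and }M(i)\le n\},
\]
with $y(n)=0$ for the finitely many $n$ at which this set is empty. Clearly $y\le^*y_i$ for all $i$.

Fix $x\in\omega^\omega\cap V$. In $V$, choose witnesses $k_{i,j}$ and $m_{i,j}$ to the property of $p_{i,j}$, for $x$ and $\eta=2^{-i-j}$. The union of the sets $k_{i,j}$ with $i\ge i_0$ has weight at most $2^{2-i_0}$. By density, for some $i_0$ this union is contained in the first coordinate of a condition in $G$. It follows that for $i\ge i_0$,
\[
(\forall n\ge m_{i,j(i)})\quad y_i(n)\ge x(n).
\]
Since $y_0$ is dominating and $\langle i,j\rangle\mapsto m_{i,j}$ belongs to $V$, there is an $i_1\ge i_0$ with $m_{i,j(i)}\le M(i)$ for all $i\ge i_1$. So every term with $i\ge i_1$ in the definition of $y(n)$ is at least $x(n)$. The finitely many $y_i$ with $i<i_1$ also dominate $x$. Hence $x\le^*y$.
\end{proof}

\begin{prop}
\label{prop:gap}
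In a $\LOC_h$-extension, there is a countable set of dominating reals with no dominating lower bound.
\end{prop}

\begin{proof}
Let $\varphi(n)=\bigcup_{p\in G}p(n)$, a set of size at most $h(n)$. For $k\ge1$, let $d_k(n)$ be the $k$th largest element of $\varphi(n)$, or $0$ if there is none. Given a condition $p$ and $x\in\omega^\omega$, we can add $k$ numbers above $x(n)$ to $p(n)$ for all large $n$. So each $d_k$ is dominating.

Suppose that some $p$ forces $\dot y$ to be dominating and to satisfy $\dot y\le^*\dot d_k$ for all $k$. For each $x$, choose $p_x\le p$ forcing $(\forall^\infty n)\ \dot y(n)\ge x(n)$ with a specified threshold $m_x$, and let $k_x$ be the width of $p_x$. Apply Lemma \ref{lem:condense} to $x\mapsto(p_x,k_x)$ in the product of discrete spaces $([\omega]^{<\omega})^\omega\times\omega$. Let $x_0$ be the resulting function and let $k=k_{x_0}$. Choose $m$ and $q\le p_{x_0}$ such that
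\[
q\Vdash(\forall n\ge m)\ \dot y(n)\le\dot d_{k+1}(n).
\]
Choose $l$ such that for $n\ge l$, $h(n)$ is at least $k$ plus the width of $q$. By the choice of $x_0$, there is an $x$ such that $k_x=k$, the conditions $p_x$ and $p_{x_0}$ agree below $l$, and $x(n)>h(n)+\max(q(n)\cup\{0\})$ for all large $n$.

The pointwise union $r$ of $q$ and $p_x$ is a condition: it agrees with $q$ below $l$, and there is room for both from $l$ on. Fix $n\ge m,m_x$ for which the last inequality holds. Extend $r$ by adding numbers less than $h(n)$ to $r(n)$ until it has exactly $h(n)$ elements. The resulting condition decides $\varphi(n)$, and only the members of $p_x(n)$ can be as large as $x(n)$. There are at most $k$ of these, so the condition forces
\[
\dot d_{k+1}(n)<x(n)\le\dot y(n).
\]
This contradicts the choice of $q$.
\end{proof}

\begin{thm}
Let $h$ tend to infinity. No generic extension of $V$ by one of the amoeba algebras in Corollary \ref{cor:lebesgue} is a $\LOC_h$-generic extension of $V$. In particular, $\RO(\LOC_h)$ is not isomorphic to any of these algebras, even below a condition.
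\end{thm}

\begin{proof}
By Corollary \ref{cor:lebesgue}, these amoeba extensions are $W_\omega$-extensions. Propositions \ref{prop:lower} and \ref{prop:gap} distinguish them from the $\LOC_h$-extensions.
\end{proof}

\end{document}
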